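# Maximum-density segments in linear time, from one exchange lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldwasser, Kao and Lu, and Chung and Lu, showed that a densest segment of a weighted sequence, subject to lower and upper bounds on its width, can be found in linear time. We give a one-page proof for arbitrary positive widths. We examine the linearly many segments on the boundary of the feasible region. In any other segment, either endpoint can be exchanged for its neighbour without violating the width bounds. This lets us discard a constant fraction of the endpoints and repeat. The proof needs no convex hulls, right-skew partitions or block decompositions. Its only subroutine is textbook median selection.

## 1. Introduction

The input is a sequence of real pairs $(a_1,w_1),\dots,(a_n,w_n)$ with all $w_k>0$, and bounds $0<L\le U\le\infty$. A *segment* is a nonempty run of consecutive items. Its *width* is $\sum w_k$ and its *density* is $\sum a_k/\sum w_k$. It is *feasible* if its width lies in $[L,U]$. As in the earlier work, arithmetic operations and comparisons take unit time.

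**Theorem.** *A deterministic algorithm finds a feasible segment of maximum density, or reports that none is feasible, in $O(n)$ time.*

### Known results

Lin, Jiang and Chao [1] obtained $O(n\log L)$ time for unit widths and $U=\infty$, using right-skew partitions. Building on these partitions, Goldwasser, Kao and Lu [2] proved three bounds:

- $O(n)$ when $U=\infty$;
- $O(n)$ when all $w_k=1$;
- $O(n+n\log(U-L+1))$ when all $w_k\ge1$.

The Theorem contains all three. In this general form it is due to Chung and Lu [3], whose algorithm is online, and it also appears in the journal version of [2].

Kim [4] proposed a convex-hull algorithm. Chung and Lu pointed out a gap in its time analysis, and Alam and Mukhopadhyay [5] gave a repaired algorithm. Curtis and Mu [6] formally derived an online solution from right-skew partitions.

The simplest previous proofs I know of are those of [3] and [5]. Both search a convex hull of prefix-sum points for the best start of a segment with a given end. This is short when $U=\infty$. A finite $U$ forces points to leave the hull, which exposes points discarded earlier. Handling that requires a second algorithm and a way to combine the two.

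| Proof | What must be constructed and verified |
|---|---|
| Goldwasser–Kao–Lu [2] | Structure of right-skew partitions, two sweep-line data structures, block decompositions (seventeen lemmas) |
| Chung–Lu [3] | A monotone search, two hull-type data structures, an auxiliary "variant" problem, a charging argument for the calls to it (five lemmas and two theorems) |
| Alam–Mukhopadhyay [5] | Batches of endpoints, two incremental hulls with moving tangents, two passes with four cases each |
| This paper | One exchange lemma, used in two short loops, and median selection |

### What is new

The contribution is the proof and its algorithm; the time bound is known.

The method of pairing objects, testing a median and discarding a constant fraction is the prune-and-search of Megiddo [7] and Dyer [8]. Eppstein and Hirschberg [9] used prune-and-search for a different maximum-average problem. Testing a ratio through the sign of $\sum(a_k-\lambda w_k)$ is also classical [10].

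The width bounds prevent a direct use of this method. We cannot simply discard the worse of two starting points, because the better one may be infeasible for the end we need. The new observation is that **for neighbouring endpoints, this exchange fails on only linearly many segments, so we can examine them all first**. It treats $L$ and $U$ alike, treats starts and ends alike, and needs no separate case for unequal widths. To my knowledge it has not been used for this problem before.

We use one standard tool [11]. Given $c\ge 1$ numbers, one can find in $O(c)$ time a *median*: a number $\mu$ among them such that at least $c/2$ are $\le\mu$ and at least $c/2$ are $\ge\mu$. The appendix recalls the proof.

## 2. Proof of the Theorem

Compute the prefix sums $x_k=w_1+\dots+w_k$ and $y_k=a_1+\dots+a_k$ for $0\le k\le n$. For $i<j$, write $(i,j)$ for the segment of items $i+1,\dots,j$. Its width $x_j-x_i$ and density $(y_j-y_i)/(x_j-x_i)$ take constant time to evaluate.

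We keep two separate increasing lists of indices: $S$, the *starts*, and $E$, the *ends*. Put $m=|S|+|E|$. A *candidate* is a feasible segment $(i,j)$ with $i\in S$ and $j\in E$. We then call $i$ and $j$ *partners*. These notions, and those below, always refer to the current lists.

### 2.1 Extreme candidates

The partners of an end $j$ are the starts $i$ with $x_j-U\le x_i\le x_j-L$. The partners of a start $i$ are the ends $j$ with $x_i+L\le x_j\le x_i+U$. Since $x$ is increasing, the partners of any entry are consecutive in the other list.

Call a candidate *extreme* if one of its endpoints is the first or last partner of the other.

- **(E1)** There are at most $2m$ extreme candidates, and they can be listed in $O(m)$ time. Scan each list while two pointers delimit the partners in the other list. The pointers only move forward.
- **(E2)** If a candidate is not extreme, replacing one of its endpoints by a neighbour in the same list gives a candidate. This holds because that endpoint lies strictly inside a run of partners.
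- **(E3)** If $|S|\le1$ or $|E|\le1$, every candidate is extreme.

### 2.2 The exchange lemma

Split each list into *couples*: the first entry with the second, the third with the fourth, and so on, possibly leaving one entry over. If $|S|,|E|\ge2$, there are at least $m/3$ couples.

The *density of a couple* $p<q$ is the density of the segment $(p,q)$, which need not be feasible. The *outer* member of a couple is the earlier of two starts, or the later of two ends. The other member is *inner*. Thus using the outer member instead of the inner one lengthens a segment by the piece $(p,q)$.

A *$\lambda$-pruning* deletes at most one member of each couple, and nothing else, subject to this rule:

> An outer member may be deleted only if its couple has density $\le\lambda$.
> An inner member may be deleted only if its couple has density $\ge\lambda$.

**Lemma.** *Suppose that some candidate has density $\ge\lambda$, but no extreme candidate does. Then some candidate of density $\ge\lambda$ remains after any $\lambda$-pruning.*

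*Proof.* Define the *gain* of a segment as the sum of $a_k-\lambda w_k$ over its items. The gain has the same sign as the density minus $\lambda$.

Work in the lists before the pruning, and take a candidate of gain $\ge0$. By hypothesis it is not extreme. If its start is to be deleted, replace that start by the other member of its couple, which survives. By (E2), the result is a candidate. By the pruning rule, we have either removed a piece of gain $\le0$ or added a piece of gain $\ge0$.

We now have a candidate of gain $\ge0$ whose start survives. By hypothesis it is not extreme either, so we can treat its end in the same way. ∎

### 2.3 Testing a density

The following procedure works on its own copies of the lists.

```
Test(S, E, λ): repeat
  1. If some extreme candidate has density ≥ λ, return true.
  2. If |S| ≤ 1 or |E| ≤ 1, return false.
  3. From every couple, delete the outer member if the couple
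     has density ≤ λ, and the inner member otherwise.
```

**Claim.** *Test decides in $O(m)$ time whether some candidate has density $\ge\lambda$.*

*Proof.* A round takes $O(m)$ time by (E1), and line 3 deletes at least $m/3$ entries. The total time is therefore a geometric sum, linear in the initial $m$.

Deletions create no candidates, so an answer of true is correct. Conversely, suppose that some candidate has density $\ge\lambda$. If line 1 does not return, then by (E3) neither does line 2, and by the Lemma such a candidate remains after line 3. So the procedure never returns false. ∎

### 2.4 Finding the optimum

Let $\lambda^*$ be the maximum density of a feasible segment. We would like to perform a $\lambda^*$-pruning. Although $\lambda^*$ is unknown, one test compares it with the densities of half the couples.

```
Densest: set S = E = (0, 1, ..., n), and repeat
  1. Examine all extreme candidates, remembering the densest
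     segment examined in any round.
  2. If |S| ≤ 1 or |E| ≤ 1, return that segment
     (or "none" if no segment was ever examined).
  3. Let μ be a median of the densities of all the couples.
  4. If Test(S, E, μ) is true,
        delete the outer member of every couple of density ≤ μ;
     otherwise
        delete the inner member of every couple of density ≥ μ.
```

**Time.** A round takes $O(m)$ time, by (E1), median selection and the Claim. Line 4 deletes a member of at least half the couples, hence at least $m/6$ entries. The total time is $O\big(\sum_{t\ge0}(5/6)^t\,n\big)=O(n)$.

**Correctness.** Line 1 examines only feasible segments. It therefore suffices to show that, if a feasible segment exists, line 1 examines one of density $\lambda^*$.

Suppose it never does. We show by induction that every round begins with a candidate of density $\lambda^*$. This holds in the first round. Assume it holds in a round that reaches line 4. Then Test returns true exactly when $\mu\le\lambda^*$.

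- If it returns true, we delete outer members of couples of density $\le\mu\le\lambda^*$.
- If it returns false, we delete inner members of couples of density $\ge\mu>\lambda^*$.

In both cases line 4 is a $\lambda^*$-pruning. By our supposition no extreme candidate has density $\lambda^*$, so the Lemma gives a candidate of density $\lambda^*$ for the next round.

In the last round every candidate is extreme by (E3), so line 1 examines one of density $\lambda^*$. This contradiction proves the Theorem. ∎

## 3. Remarks

The proof above does not depend on this section.

**Cost.** Every density the algorithm handles, including $\mu$, is that of a segment of the input. On integer input, all density comparisons can therefore be made exactly by cross-multiplying differences of prefix sums. Like the algorithms of [2], ours is offline and uses $O(n)$ space. I do not claim the online property of [3, 5, 6], or a smaller constant factor.

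**A random pivot suffices in expectation.** Correctness does not depend on the choice of $\mu$. Suppose $\mu$ is the density of a uniformly random one of the $c$ couples. If that couple has rank $r$ in sorted order, line 4 deletes at least $\min(r,c+1-r)$ entries. The mean of this quantity is at least $c/4\ge m/12$. So this version takes expected time $O(n)$ and needs no selection routine.

**The denominator need not be the width.** The same proof maximizes $\sum a_k/\sum b_k$ subject to $L\le\sum w_k\le U$ in $O(n)$ time. The $b_k$ may be arbitrary reals, provided their sum over every feasible segment is positive.

To see this, use the gain $\sum(a_k-\lambda b_k)$. Let $\alpha$ and $\beta$ be the sums of the $a_k$ and $b_k$ over a couple's piece. Allow deletion of the outer member when $\alpha-\lambda\beta\le0$, and of the inner member when $\alpha-\lambda\beta\ge0$. With this rule, the proofs of the Lemma and the Claim are unchanged.

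In Densest, a couple with $\beta=0$ has a deletion that is allowed for every $\lambda$, and we make it in line 4. For the other couples, if there are any, apply lines 3 and 4 to the values $\alpha/\beta$, interchanging "inner" and "outer" when $\beta<0$. This is again a $\lambda^*$-pruning of at least half the couples.

## Appendix: median selection

This is the argument of Blum, Floyd, Pratt, Rivest and Tarjan [11]. To find the $k$th smallest of $c$ numbers, sort them if $c<24$. Otherwise form $g=\lfloor c/5\rfloor$ groups of five, and recursively find a median $v$ of the group medians.

At least $3g/2\ge c/4$ of the numbers are $\le v$, and at least $c/4$ are $\ge v$. Count the numbers below $v$ and above $v$. Either the answer is $v$, or we recurse on one of these two sets, each of size at most $3c/4$. The time satisfies $T(c)\le T(c/5)+T(3c/4)+O(c)$, so $T(c)=O(c)$. Taking $k=\lceil c/2\rceil$ gives a median.
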